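\documentclass[10pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\RX}{\,\left]-\infty,+\infty\right]}
\newcommand{\To}{\rightrightarrows}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\newcommand{\menge}[2]{\big\{{#1}\mid{#2}\big\}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spand}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
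\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\sffamily On Asplund Decompositions of Monotone Operators:\\
Nonexistence, Nonuniqueness, and Undecidability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A theorem of Asplund from 1970 splits a single-valued maximal monotone
operator whose domain has an interior point into a subdifferential and an
irreducible (or ``acyclic'') monotone remainder. It does not say whether the
interior point is needed, how the two parts are found, or how an irreducible
operator is recognized. These problems were raised by Borwein and Wiersma and
by Bauschke, Wang and Yao.

We show that every infinite-dimensional reflexive or separable Banach space
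carries a densely defined single-valued maximal monotone operator with no
Asplund decomposition. We also show that irreducibility has no effective
characterization: it is undecidable for monotone polynomial maps with rational
coefficients, in a fixed dimension and degree. In $\RR^n$ we construct a
decomposition as a limit of solutions of convex quadratic programs. A smooth
strongly monotone map has a unique decomposition exactly when it is a gradient
plus a skew linear map, and for $n\geq2$ a generic continuous monotone map is
irreducible on every ball.
\end{abstract}

\section{Introduction}

Subdifferentials of convex functions and skew linear maps are the two basic
examples of monotone operators. Asplund \cite{Asplund} proposed to analyze a
general monotone operator by subtracting from it as large a subdifferential as
monotonicity permits. The remainder is called irreducible. By Zorn's lemma,
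this can be done for every single-valued maximal monotone operator whose
domain has nonempty interior \cite{Asplund,Borwein,BW}. Borwein and Wiersma
\cite{BW} studied the case of a skew remainder and gave an explicit nonlinear
irreducible map. In \cite[Section~7]{BW} they asked for an iterative
construction of the irreducible part in finite dimensions, and for an
effective characterization of irreducibility. Bauschke, Wang and Yao
\cite{BWY} then considered domains with empty interior. They proved that a
maximal monotone linear relation $A$ on a reflexive space is a subdifferential
plus a skew operator if and only if $\dom A\subseteq\dom A^*$, and they left
open which maximal monotone operators have an Asplund decomposition. See also
the survey \cite[Section~3.1]{Combettes}.

Two recent papers return to the subject. Lee, Ryu and Yun \cite{LRY} use the
decomposition to accelerate methods for monotone inclusions. They compute one
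nonlinear example, and they point out that the existence proof is not
constructive. Shugart \cite{Shugart} shows that a sum of irreducible operators
can be reducible.

The aim of this paper is to settle the general questions of existence,
uniqueness and recognition. We prove the following.
\begin{itemize}
\item Without an interior point, Asplund's theorem fails in every
infinite-dimensional reflexive or separable Banach space, and in particular in
$\ell^2$ (Theorem~\ref{t:nonexist}).
\item No algorithm decides whether a monotone polynomial map is irreducible,
even when the dimension and the degree are fixed (Theorem~\ref{t:undec}). Thus
the effective characterization sought by Borwein and Wiersma does not exist.
An iterative construction, on the other hand, does exist
(Theorem~\ref{t:construct}).
\item A continuously differentiable strongly monotone map on $\RR^n$ has
infinitely many Asplund decompositions unless it is Borwein-Wiersma
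decomposable (Theorem~\ref{t:unique}).
\item For $n\geq 2$, a generic continuous monotone map on $\RR^n$ is
irreducible on every nonempty open convex set (Theorem~\ref{t:generic}).
\end{itemize}

Section~\ref{s:aux} contains the tools common to all proofs.
Sections~\ref{s:exist}, \ref{s:unique} and~\ref{s:generic} treat existence,
uniqueness and genericity. Section~\ref{s:undec}, which relies only on
Section~\ref{s:aux}, proves undecidability. Section~\ref{s:concl} lists some
remaining questions.

We use the following notation. The letter $X$ denotes a real Banach space with
dual $X^*$ and pairing $\scal{\cdot}{\cdot}$, and $\RR^n$ carries the Euclidean
norm $|\cdot|$. An operator $A\colon X\To X^*$ has graph $\gra A$, domain
$\dom A$ and range $\ran A$. It is \emph{monotone} if
$\scal{x-y}{x^*-y^*}\geq0$ for all $(x,x^*),(y,y^*)\in\gra A$, and
\emph{maximal monotone} if it also has no proper monotone extension. It is
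\emph{skew} if $\gra A$ is a linear subspace on which $\scal{x}{x^*}=0$. A map
defined on a subset of $X$ is regarded as an \emph{at most single-valued}
operator with that domain. A map $A$ on $\RR^n$ is \emph{strongly monotone} if
$A-\eps\Id$ is monotone for some $\eps>0$. For symmetric matrices,
$B\preceq C$ means that $C-B$ is positive semidefinite. If $A$ is a $C^1$ map
on an open convex subset of $\RR^n$, we set
\[
E_A(x):=\tfrac12\big(A'(x)+A'(x)^{\mathsf T}\big),
\]
so that $A$ is monotone if and only if $E_A\succeq0$ everywhere.

\begin{definition}[irreducibility \cite{Asplund,BWY}]
A monotone operator $S\colon X\To X^*$ is \emph{irreducible} if
$\ran(\partial g)|_{\dom S}$ is a singleton for every representation
$S=\partial g+R$ in which $g\colon X\to\RX$ is proper, lower semicontinuous and
convex and $R$ is monotone.
\end{definition}

\begin{definition}[the two decompositions \cite{Asplund,BW,BWY}]
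Suppose that $A=\partial f+S$ with $f\colon X\to\RX$ proper, lower
semicontinuous and convex. This is an \emph{Asplund decomposition} of $A$ if
$S$ is monotone and irreducible. It is a \emph{Borwein-Wiersma decomposition}
if $S$ is skew and at most single-valued.
\end{definition}

A constant can always be moved from $\partial f$ to $S$. We identify Asplund
decompositions that differ only in this way.

\section{Auxiliary results on convex parts}\label{s:aux}

\begin{fact}[Censor, Iusem and Zenios]\label{f:para}
\emph{(See \cite{CIZ} and \cite[Fact~3.1]{BWY}.)}
Let $f\colon X\to\RX$ be proper, lower semicontinuous and convex. If
$x^*\in\partial f(x)$, $y^*\in\partial f(y)$ and $\scal{x-y}{x^*-y^*}=0$, then
$x^*\in\partial f(y)$.
\end{fact}

We shall also use that the set $\menge{x}{x^*\in\partial f(x)}$ is closed and
convex, since it consists of the minimizers of $f-x^*$.

\begin{lemma}\label{l:line}
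Let $T\colon X\To X^*$ be monotone, and suppose that $x_0^*\in T(x_0+tv)$ for
all $t\in\RR$. Then $\scal{v}{x^*}=\scal{v}{x_0^*}$ for every $x^*\in\ran T$.
\end{lemma}
\begin{proof}
If $x^*\in Tx$, then $\scal{x-x_0-tv}{x^*-x_0^*}\geq0$ for all $t\in\RR$.
\end{proof}

In the rest of this section, $\Omega\subseteq\RR^n$ is nonempty, open and
convex, and $A\colon\Omega\to\RR^n$ is continuous and monotone. The set of
\emph{convex parts} of $A$ is
\[
\CC(A):=\menge{f\in C^1(\Omega)}{f\text{ is convex and }A-\nabla f
\text{ is monotone}}.
\]

\begin{lemma}\label{l:part}
The following hold.
\begin{enumerate}
\item\label{l:part1} Let $f\colon\Omega\to\RR$ be convex, let $D$ be dense in
$\Omega$, and let $p(x)\in\partial f(x)$ for $x\in D$. If $A-p$ is monotone on
$D$, then $f\in\CC(A)$.
\item\label{l:part2} $A$ is irreducible if and only if every $f\in\CC(A)$ is
affine.
\end{enumerate}
\end{lemma}
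\begin{proof}
\ref{l:part1}: Let $q,q'\in\partial f(x)$, set $v=q-q'$, and let $t>0$ be
small. The operator $\partial f$ is locally bounded and has closed graph.
Approximating $x\pm tv$ from $D$, we therefore find
$p_\pm\in\partial f(x\pm tv)$ with
\[
|v|^2=\scal{v}{q-q'}\leq\scal{v}{p_+-p_-}\leq\scal{v}{A(x+tv)-A(x-tv)}.
\]
Letting $t\downarrow0$ gives $v=0$. Hence $f$ is differentiable, and so it is
$C^1$. By continuity, $A-\nabla f$ is monotone.

\ref{l:part2}: If $A=\partial f+R$ with $R$ monotone, then
$f|_\Omega\in\CC(A)$ by \ref{l:part1}. Conversely, let $f\in\CC(A)$, extend it
by $+\infty$, and let $\overline f$ be its lower semicontinuous hull. Then
$A=\partial\overline f+(A-\nabla f)$.
\end{proof}

\begin{lemma}\label{l:curve}
Suppose that $A$ is $C^1$. Let $f\in\CC(A)$, and let
$\gamma\colon[a,b]\to\Omega$ be a $C^1$ curve. Then
\[
|\nabla f(\gamma(b))-\nabla f(\gamma(a))|\leq
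\int_a^b\|E_A(\gamma)\|^{1/2}\scal{\gamma'}{E_A(\gamma)\gamma'}^{1/2}\,\dd t.
\]
In particular, $\nabla f$ is locally Lipschitz.
\end{lemma}
\begin{proof}
Let $f_\delta$ and $E_\delta$ be the convolutions of $f$ and $E_A$ with a
nonnegative mollifier of small radius $\delta$. Near the curve we have
$0\preceq\nabla^2f_\delta\preceq E_\delta$, and therefore
$|\nabla^2f_\delta\,v|^2\leq\|E_\delta\|\scal{v}{E_\delta v}$ for all $v$.
Integrate $\nabla^2f_\delta(\gamma)\gamma'$ over $[a,b]$ and let
$\delta\downarrow0$.
\end{proof}

\section{Existence results}\label{s:exist}

We first replace Zorn's lemma by a construction. Let $\Omega\subseteq\RR^n$ be
nonempty, open and convex, let $A\colon\Omega\to\RR^n$ be continuous and
monotone, and let $(x_i)_{i\geq0}$ be a dense sequence of distinct points of
$\Omega$. Set
\[
\beta_i:=\scal{x_i-x_0}{Ax_i-Ax_0}\quad\text{and}\quad
w_i:=2^{-i}(1+\beta_i)^{-2}.
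\]
For $k\geq1$, let $(P_k)$ be the problem of minimizing
$\sum_{i\leq k}w_i(\beta_i-\alpha_i)^2$ over $\alpha_i\in\RR$ and
$p_i\in\RR^n$, subject to $\alpha_0=0$, $p_0=0$ and, for all $i,j\leq k$,
\[
\alpha_j\geq\alpha_i+\scal{x_j-x_i}{p_i},\qquad
\scal{x_i-x_j}{p_i-p_j}\leq\scal{x_i-x_j}{Ax_i-Ax_j}.
\]
The feasible set is a polyhedron containing $0$. Its projection to the
variables $\alpha_i$ is closed, so $(P_k)$ has a solution.

\begin{theorem}[iterative construction]\label{t:construct}
For each $k$, take a solution of $(P_k)$ and set
$f_k:=\max_{i\leq k}(\alpha_i+\scal{\cdot-x_i}{p_i})$. Then $(f_k)$ converges
locally uniformly on $\Omega$ to some $f\in\CC(A)$, and $A-\nabla f$ is
irreducible.
\end{theorem}
\begin{proof}
Let $\CC_0$ be the convex set of all $g\in\CC(A)$ with $g(x_0)=0$ and
$\nabla g(x_0)=0$. Every $g\in\CC_0$ satisfies
$0\leq g(x_i)\leq\scal{x_i-x_0}{\nabla g(x_i)}\leq\beta_i$. Hence
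\[
J(g):=\sum_{i\geq0}w_i\big(\beta_i-g(x_i)\big)^2
\]
is finite on $\CC_0$. It is strictly convex because $(x_i)$ is dense.

The constraints give $f_k\geq0$, $f_k(x_i)=\alpha_i\leq\beta_i$ and
$p_i\in\partial f_k(x_i)$ for $i\leq k$. Each compact subset of $\Omega$ is
interior to the convex hull of finitely many $x_i$. Thus $(f_k)$ is locally
uniformly bounded, and hence locally uniformly Lipschitz. Every subsequence
has a further subsequence along which $f_k$ converges locally uniformly to a
convex function $f$, and each $p_i$ converges to an element of
$\partial f(x_i)$. By Lemma~\ref{l:part}\ref{l:part1}, $f\in\CC_0$. If
$g\in\CC_0$, then $(g(x_i),\nabla g(x_i))_{i\leq k}$ is feasible for $(P_k)$,
so Fatou's lemma gives $J(f)\leq J(g)$. Therefore $f$ is the unique minimizer
of $J$ on $\CC_0$, and the whole sequence converges to it.

Now let $h\in\CC(A-\nabla f)$ satisfy $h(x_0)=0$ and $\nabla h(x_0)=0$. Then
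$f+h\in\CC_0$ and $f(x_i)\leq(f+h)(x_i)\leq\beta_i$. Hence $J(f+h)\leq J(f)$,
and so $h=0$. Apply Lemma~\ref{l:part}\ref{l:part2}.
\end{proof}

We turn to infinite dimensions.

\begin{fact}[Johnson-Rosenthal]\label{f:JR}
\emph{(See \cite{JR}.)} Every infinite-dimensional separable Banach space has
an infinite-dimensional quotient with a Schauder basis.
\end{fact}

The conclusion also holds for every infinite-dimensional reflexive space $X$.
Indeed, if $W$ is an infinite-dimensional separable closed subspace of $X^*$,
then $W^*$ is a separable quotient of $X$.

Suppose now that $X/N$ is such a quotient. Lift a normalized basis of $X/N$ to
a bounded sequence $a_1,b_1,a_2,b_2,\ldots$ in $X$. The coordinate functionals
$a_1^*,b_1^*,a_2^*,b_2^*,\ldots$ form a bounded sequence in $N^\bot$. For
$x\in X$ and $x^*\in N^\bot$, define the \emph{blocks}
$x_n:=(\scal{x}{a_n^*},\scal{x}{b_n^*})$ and
$x_n^*:=(\scal{a_n}{x^*},\scal{b_n}{x^*})$ in $\RR^2$. Then
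\begin{equation}\label{e:pair}
\scal{x}{x^*}=\sum_{n\geq1}\scal{x_n}{x_n^*},
\end{equation}
and the subspace $D:=N+\spand\{a_n,b_n\mid n\geq1\}$ is dense in $X$. Given
continuous monotone maps $T_n\colon\RR^2\to\RR^2$ with $T_n0=0$, define
$\bigoplus T_n\colon X\To X^*$ by
\[
\gra\bigoplus T_n:=\menge{(x,x^*)\in X\times N^\bot}{x_n^*=T_nx_n
\text{ for all }n}.
\]

\begin{lemma}\label{l:sum}
The operator $T=\bigoplus T_n$ is at most single-valued and monotone, and
$D\subseteq\dom T$. The graph of every monotone extension of $T|_D$ is
contained in $\gra T$. In particular, $T$ is maximal monotone.
\end{lemma}
\begin{proof}
The first sentence follows from \eqref{e:pair} and $T_n0=0$. Let $(x,x^*)$ lie
in the graph of a monotone extension of $T|_D$. Since $T$ vanishes on $N$,
Lemma~\ref{l:line} gives $x^*\in N^\bot$. By Minty's theorem \cite{Minty},
$\Id+T_n$ is onto, so there is $z_n\in\RR^2$ with $z_n+T_nz_n=x_n+x_n^*$. Test
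monotonicity against a point of $D$ with blocks $z_1,\ldots,z_m,0,0,\ldots$.
This gives
\[
0\leq-\sum_{n\leq m}|x_n-z_n|^2+\sum_{n>m}\scal{x_n}{x_n^*}.
\]
The last sum tends to $0$ as $m\to\infty$. Hence $x_n=z_n$ and $x_n^*=T_nx_n$
for all $n$.
\end{proof}

The next proof combines two effects. A Cantor function forces every
subdifferential part of the operator to split along the blocks. A large skew
term then puts a point into the domain at which these blocks cannot all be
used in full.

\begin{theorem}[failure of Asplund decomposability]\label{t:nonexist}
Let $X$ be infinite-dimensional, and reflexive or separable. Then there is an
at most single-valued maximal monotone operator $A\colon X\To X^*$ with dense
domain that has no Asplund decomposition.
\end{theorem}
\begin{proof}
Let $\kappa$ be the Cantor function, extended by $0$ to the left of $[0,1]$ and
by $1$ to the right. It is continuous, nondecreasing, and locally constant on a
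dense open set. Put
\[
\phi_n(s):=2^n\kappa(8^ns),\qquad
A_n(s,t):=\big(\phi_n(s)-4^nt,\;4^ns\big),\qquad A:=\bigoplus A_n.
\]
By Lemma~\ref{l:sum}, $A$ is at most single-valued and maximal monotone, and
$D\subseteq\dom A$. Since $A_n(8^{-n},2^{-n})=(0,2^{-n})$, we also have
\[
z:=\sum_{n\geq1}(8^{-n}a_n+2^{-n}b_n)\in\dom A,\qquad
Az=\sum_{n\geq1}2^{-n}b_n^*.
\]

Let $A=\partial f+S$, with $f$ proper, lower semicontinuous and convex and $S$
monotone. We must show that $S$ is not irreducible. Both summands are
single-valued on $\dom A$; write $\partial f(x)=\{p(x)\}$ there. After moving a
constant to $S$, we may assume that $p(0)=0$. For $x,x'\in D$, write
$s_n=\scal{x}{a_n^*}$ and $s_n'=\scal{x'}{a_n^*}$. Then
\begin{equation}\label{e:squeeze}
0\leq\scal{x-x'}{p(x)-p(x')}\leq
\sum_{n\geq1}(s_n-s_n')\big(\phi_n(s_n)-\phi_n(s_n')\big).
\end{equation}
By Fact~\ref{f:para}, $p(x)=p(x')$ whenever the right side is zero. In
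particular, $p$ vanishes on $N$ and on each line $\RR b_n$. Lemma~\ref{l:line}
gives
\begin{equation}\label{e:perp}
p(x)\in N^\bot\quad\text{and}\quad\scal{b_n}{p(x)}=0
\qquad(x\in D,\ n\geq1).
\end{equation}

Fix $n$. We claim that for $x\in D$ the number $\scal{a_n}{p(x)}$ depends only
on $s_n$. Let $x,x'\in D$ satisfy $s_n=s_n'=s$. Suppose first that $\phi_n$ is
constant on $[s,s+t]$ for some $t>0$. Then $p(y+\tau a_n)=p(y)$ for all
$y\in[x,x']$ and $\tau\in[0,t]$. Integrating $p$ along the four sides of this
parallelogram, we obtain
\begin{gather*}
f(x'+ta_n)-f(x+ta_n)=f(x')-f(x),\\
f(x+ta_n)-f(x)=t\scal{a_n}{p(x)},\qquad
f(x'+ta_n)-f(x')=t\scal{a_n}{p(x')}.
\end{gather*}
Hence $\scal{a_n}{p(x)}=\scal{a_n}{p(x')}$. The numbers $s$ just considered are
dense in $\RR$, and \eqref{e:squeeze} shows that
$\tau\mapsto\scal{a_n}{p(y+\tau a_n)}$ is continuous for every $y\in D$. The
claim follows for all $s$.

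We may therefore write $\scal{a_n}{p(x)}=\psi_n(s_n)$ on $D$. By
\eqref{e:squeeze}, the functions $\psi_n$ and $\chi_n:=\phi_n-\psi_n$ are
continuous and nondecreasing, and they vanish at $0$. Set
\[
P_n(s,t):=(\psi_n(s),0)\quad\text{and}\quad
S_n(s,t):=\big(\chi_n(s)-4^nt,\;4^ns\big).
\]
In view of \eqref{e:perp}, $\partial f$ agrees with $\bigoplus P_n$ on $D$, and
$S$ agrees with $\bigoplus S_n$ on $D$. Lemma~\ref{l:sum} yields
\[
\gra\partial f\subseteq\gra\bigoplus P_n\quad\text{and}\quad
\gra S\subseteq\gra\bigoplus S_n.
\]
The first inclusion shows that $\psi_n(8^{-n})=\scal{a_n}{p(z)}$, which is
bounded in $n$. Since $\phi_n(8^{-n})=2^n$, there is an $m$ with
$\chi_m(8^{-m})>0$. The function
\[
g(x):=\int_0^{\scal{x}{a_m^*}}\chi_m(s)\,\dd s
\]
is convex and $C^1$ on $X$. By the second inclusion, $S-\nabla g$ is a
restriction of the operator obtained from $\bigoplus S_n$ on replacing $\chi_m$
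by $0$. So $S-\nabla g$ is monotone. Since $0,z\in\dom S$ and
$\nabla g(0)\neq\nabla g(z)$, the operator $S$ is not irreducible.
\end{proof}

\begin{remark}
The theorem is not sensitive to the variants of the definition found in
\cite{BW,LRY}. The function $g$ is not affine on the subspace
$D\subseteq\dom S$. Moreover, if $S$ is maximal monotone, then
$S=\bigoplus S_n$, and $S-\nabla g$ is maximal monotone as well.
\end{remark}

\begin{corollary}
A reflexive or separable Banach space is finite-dimensional if and only if
every at most single-valued maximal monotone operator on it has an Asplund
decomposition.
\end{corollary}
\begin{proof}
On $\RR^n$, such an operator is continuous and its domain is open and convex
\cite[Chapter~12]{RW}. Combine Theorems~\ref{t:construct}
and~\ref{t:nonexist}.
\end{proof}

\section{Uniqueness results}\label{s:unique}

For a maximal monotone linear relation, the subdifferential part of a
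Borwein-Wiersma decomposition is unique on the domain
\cite[Section~4]{BWY}. Uniqueness is sometimes also quoted as part of Asplund's
theorem; see, e.g., \cite[Section~1]{Shugart}. The next result shows that it
generally fails.

\begin{theorem}[characterization of uniqueness]\label{t:unique}
Let $A\colon\RR^n\to\RR^n$ be $C^1$ and strongly monotone. Then the following
are equivalent.
\begin{enumerate}
\item\label{u1} The skew part $A'-E_A$ of the Jacobian is constant.
\item\label{u2} $A$ has a Borwein-Wiersma decomposition.
\item\label{u3} $A$ has exactly one Asplund decomposition.
\item\label{u4} $A$ has only finitely many Asplund decompositions.
\end{enumerate}
\end{theorem}
\begin{proof}
``\ref{u1}$\Leftrightarrow$\ref{u2}'': For a skew matrix $W$, the monotone map
$A-W$ is a gradient if and only if its Jacobian is symmetric.

``\ref{u2}$\Rightarrow$\ref{u3}'': Write $A=\nabla h+W$ with $W$ skew. By
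Theorem~\ref{t:construct}, an Asplund decomposition exists. If $A=\nabla f+S$
is any one, then $S=\nabla(h-f)+W$ is monotone. Hence $h-f\in\CC(S)$, and
$h-f$ is affine.

``\ref{u3}$\Rightarrow$\ref{u4}'': Clear.

``\ref{u4}$\Rightarrow$\ref{u2}'': Let $f_1,\ldots,f_m\in\CC(A)$ represent all
Asplund decompositions. By Lemma~\ref{l:curve}, each $\nabla f_j$ is locally
Lipschitz, and $\nabla^2f_j\preceq E_A$ wherever $\nabla f_j$ is
differentiable. Suppose that equality holds almost everywhere for some $j$.
Mollification shows that $S=A-\nabla f_j$ then satisfies
$\scal{x-y}{Sx-Sy}=0$ for all $x,y$. Thus $W=S-S0$ satisfies
$\scal{y}{Wx}=-\scal{x}{Wy}$. It is therefore linear and skew, and \ref{u2}
holds.

It remains to exclude the other case. In that case there are distinct points
$x_1,\ldots,x_m$ such that $\nabla^2f_j(x_j)$ exists and differs from
$E_A(x_j)$. Take $\eps>0$ with $E_A\succeq2\eps\Id$. For
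$\theta\in\left]0,1\right[$ close to $1$, the matrices
$B_j:=(1-\theta)\eps\Id+\theta E_A(x_j)$ satisfy
\begin{equation}\label{e:Bj}
B_j\not\preceq\nabla^2f_j(x_j)\quad\text{and}\quad
\eps\Id\preceq B_j\preceq E_A(x_j)-(1-\theta)\eps\Id.
\end{equation}
Let $\chi\colon\RR\to[0,1]$ be smooth, with $\chi(s)=1$ for $s\leq-2$ and
$\chi(s)=0$ for $s\geq-1$. For small $\eta>0$, define the smooth function
\[
g(x):=\tfrac\eps2|x|^2+\tfrac12\sum_{j=1}^m\chi\big(\eta\log|x-x_j|\big)
\scal{x-x_j}{(B_j-\eps\Id)(x-x_j)}.
\]
The $j$th cutoff is supported in the ball of radius $e^{-1/\eta}$ about $x_j$.
Its derivatives of order $i=1,2$ are $O(\eta|x-x_j|^{-i})$. On this ball we
thus have
\[
\nabla^2g=\eps\Id+\chi\big(\eta\log|x-x_j|\big)(B_j-\eps\Id)+O(\eta).
\]
By \eqref{e:Bj} and the continuity of $E_A$, it follows that
$0\preceq\nabla^2g\preceq E_A$ on $\RR^n$ when $\eta$ is small. Also,
$\nabla^2g(x_j)=B_j$. Theorem~\ref{t:construct}, applied to $A-\nabla g$, gives
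a convex $h$ such that $A-\nabla(g+h)$ is irreducible. Hence $g+h-f_j$ is
affine for some $j$. Then $f_j-g$ is convex, so
$B_j\preceq\nabla^2f_j(x_j)$. This contradicts \eqref{e:Bj}.
\end{proof}

\begin{example}
Lee, Ryu and Yun \cite{LRY} compute an Asplund decomposition of
\[
A(x,y)=(2x+\cos x\sin y,\;2y-\sin x\cos y).
\]
Here $E_A\succeq\Id$, and the skew part of the Jacobian has the entry
$\cos x\cos y$. So $A$ has infinitely many other Asplund decompositions.
\end{example}

\section{Irreducible operators are generic}\label{s:generic}

The mechanism of this section is visible in a simple example.

\begin{example}\label{ex:zigzag}
Let $h\colon\RR\to\RR$ be continuous and piecewise affine with slopes $\pm1$,
but not affine. Then $S(x,y):=(x,\,y+2h(x))$ is monotone and irreducible on
$\RR^2$.
\end{example}
\begin{proof}
For two points of $\RR^2$, the monotonicity product equals
$(\Delta y+\Delta h)^2+(\Delta x)^2-(\Delta h)^2$, where $\Delta$ denotes the
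increment. This is nonnegative, and it vanishes on each straight piece of a
curve $y=c-h(x)$. Let $f\in\CC(S)$. By Fact~\ref{f:para}, $\nabla f$ is
constant on each such curve, and hence on its convex hull. These hulls cover
$\RR^2$, and they are the vertical translates of one set with nonempty
interior. Nearby translates overlap, so $\nabla f$ is constant.
\end{proof}

\begin{remark}
One can choose $h$ so that $S=\Id$ on any prescribed finite set. The
subdifferential part of $\Id$ is $\Id$, whereas that of $S$ is constant.
Consequently, no method that stops after finitely many evaluations of the
operator can guarantee a prescribed accuracy in Theorem~\ref{t:construct}.
\end{remark}

Let $\mathcal M_n$ be the set of continuous monotone maps $\RR^n\to\RR^n$. It
is completely metrizable in the topology of locally uniform convergence. We now
insert the zigzag of Example~\ref{ex:zigzag} into an arbitrary operator, in the
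manner of the corrugations of Nash and Kuiper \cite{Nash54,Kuiper}.

\begin{theorem}[generic irreducibility]\label{t:generic}
Let $n\geq2$. There is a dense $G_\delta$ subset of $\mathcal M_n$ whose
members are irreducible on every nonempty open convex subset of $\RR^n$.
\end{theorem}
\begin{proof}
Let $\Omega$ be an open ball with rational center and radius, let $a\neq b$ be
rational points of $\Omega$, and let $\delta>0$ be rational. Set
\[
\mathcal F:=\menge{A\in\mathcal M_n}{|\nabla f(b)-\nabla f(a)|\geq\delta
\text{ for some }f\in\CC(A|_\Omega)}.
\]
If $A$ lies in none of these countably many sets, then every convex part of a
restriction of $A$ is locally affine, and hence affine. By Baire's theorem, it
suffices to show that $\mathcal F$ is closed and has dense complement.

Let $A_k\in\mathcal F$ converge to $A$, and choose corresponding functions
$f_k$ with $f_k(a)=0$ and $\nabla f_k(a)=0$. Then
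$0\leq f_k(x)\leq\scal{x-a}{A_kx-A_ka}$. Along a subsequence, $f_k$ converges
locally uniformly to a convex $f$, and $\nabla f_k(x)$ converges to an element
of $\partial f(x)$ for every rational $x\in\Omega$. By
Lemma~\ref{l:part}\ref{l:part1}, $A\in\mathcal F$.

Next, let $A$ be smooth with $E:=E_A$ everywhere positive definite. Such maps
are dense in $\mathcal M_n$: mollify and add a small multiple of $\Id$. We
approximate $A$ from outside $\mathcal F$. Put $e=b-a$ and $c(t)=a+te$. Define
a smooth function $\phi$ on $\RR^n$ by
\[
\phi(c(t)+v):=\int_0^t\scal{e}{E(c(s))e}\,\dd s+\scal{v}{E(c(t))e}
\qquad(v\perp e).
\]
Then $\xi:=\nabla\phi$ equals $Ee$ on $[a,b]$. There is a smooth compactly
supported vector field $u$ such that
\[
\scal{u}{\xi}=0\quad\text{and}\quad
\scal{u}{Eu}\scal{\xi}{E^{-1}\xi}\leq1,\quad\text{with equality on }[a,b].
\]
To obtain it, take $e'$ linearly independent of $e$, normalize the field
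$\scal{e}{\xi}e'-\scal{e'}{\xi}e$, which does not vanish near $[a,b]$, and
multiply by a cutoff. The vectors $u$ and $E^{-1}\xi$ are orthogonal for the
inner product defined by $E$. Bessel's inequality therefore gives
\begin{equation}\label{e:bessel}
2|\scal{v}{Eu}\scal{v}{\xi}|\leq\scal{v}{Ev}\qquad(v\in\RR^n).
\end{equation}

Given $\eta>0$, choose a smooth periodic $h\colon\RR\to\RR$ such that
$|h'|\leq1$ and the mean of $1-(h')^2$ is less than $\eta$. Set
\[
A_\eps:=A-2\eps\,h(\phi/\eps)\,Eu+C\eps\Id.
\]
Then
\begin{equation}\label{e:Eeps}
\scal{v}{E_{A_\eps}v}=\scal{v}{Ev}-2h'(\phi/\eps)\scal{v}{Eu}\scal{v}{\xi}
+O(\eps)|v|^2,
\end{equation}
and the last term is nonnegative if the constant $C$ is large. By
\eqref{e:bessel}, $A_\eps\in\mathcal M_n$ and
$\|E_{A_\eps}\|\leq2\|E\|+O(\eps)$. Clearly $A_\eps\to A$ as
$\eps\downarrow0$.

Consider the curve $\gamma:=c+\eps\,h(\phi(c)/\eps)\,u(c)$ on $[0,1]$, which
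lies in $\Omega$ for small $\eps$. Write $\sigma=h'(\phi(c)/\eps)$ and
$m=\scal{e}{E(c)e}=(\phi\circ c)'$. Since $\scal{u}{\xi}=0$, we have
$\phi(\gamma)=\phi(c)+O(\eps^2)$. Hence
\[
h'(\phi(\gamma)/\eps)=\sigma+O(\eps)\quad\text{and}\quad
\gamma'=e+\sigma m\,u(c)+O(\eps).
\]
On $[a,b]$ we have $\scal{e}{Eu}=0$, $\scal{e}{\xi}=m$ and $\scal{u}{Eu}=1/m$.
Thus \eqref{e:Eeps} gives
\[
\scal{\gamma'}{E_{A_\eps}(\gamma)\gamma'}
=m(1+\sigma^2)-2m\sigma^2+O(\eps)=m(1-\sigma^2)+O(\eps).
\]
The integral of this over $[0,1]$ is
$\int_0^{\phi(b)}(1-h'(s/\eps)^2)\,\dd s+O(\eps)$, which is at most
$\eta\,\phi(b)$ for small $\eps$. The ends of $\gamma$ are within $O(\eps)$ of
$a$ and $b$. By Lemma~\ref{l:curve} and the Cauchy-Schwarz inequality, all
$f\in\CC(A_\eps|_\Omega)$ satisfy
\[
|\nabla f(b)-\nabla f(a)|\leq C_0\sqrt\eta+O(\eps),
\]
uniformly in $f$, where $C_0$ depends only on $A$, $a$ and $b$. Choosing first
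$\eta$ and then $\eps$ small, we get $A_\eps\notin\mathcal F$.
\end{proof}

\section{Irreducibility is undecidable}\label{s:undec}

A monotone polynomial map on $\RR^N$ is continuous and everywhere defined, so
it is maximal monotone. For rational coefficients, monotonicity is decidable by
Tarski's theorem, and Borwein-Wiersma decomposability can then be read off from
the Jacobian. Irreducibility behaves differently.

\begin{theorem}[undecidability of irreducibility]\label{t:undec}
There is an integer $N$ for which no algorithm decides whether a given monotone
polynomial map $S\colon\RR^N\to\RR^N$, with rational coefficients and of degree
at most $27$, is irreducible.
\end{theorem}

The proof has three steps. We first build monotone maps whose convex parts are
governed by a prescribed matrix field. We then use these to impose flatness of
a convex function on prescribed polyhedra. Finally, we encode Post's
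correspondence problem by such flatness conditions.

The obstacle in the first step is that a matrix field is rarely of the form
$E_S$. We correct it by means of additional variables, and we must ensure that
convex parts cannot make use of these variables. The identity \eqref{e:nash}
below is in the spirit of Nash's linearization of the isometric embedding
problem \cite{Nash56}.

\begin{proposition}[realization]\label{p:real}
Let $m\geq1$, and let $M(x,w)$ be an everywhere positive semidefinite symmetric
$n\times n$ matrix of rational polynomials in $(x,w)\in\RR^n\times\RR^m$. Let
$q\geq\deg M+5$ be even. Then one can compute a monotone polynomial map $S$ on
$\RR^n\times\RR^m\times\RR^k$, where $k=\binom{n+m+q}{q}$, with rational
coefficients and of degree $2q+3$, such that the following hold.
\begin{enumerate}
\item\label{r1} If $f\in C^2(\RR^n)$ and $0\preceq\nabla^2f(x)\preceq M(x,w)$
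for all $(x,w)$, then $(x,w,y)\mapsto f(x)$ belongs to $\CC(S)$.
\item\label{r2} Every member of $\CC(S)$ is the sum of a linear function and a
convex $C^1$ function $f$ of $x$ alone. Moreover, if $M(x,w)v=0$ for some $w$,
then $\nabla f(x+tv)-\nabla f(x)=o(t)$ as $t\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $z=(x,w)$ and $\rho=1+|z|^2$. Let $H\colon\RR^{n+m}\to\RR^k$ have the
components $\rho z^\alpha$, $|\alpha|\leq q$, and let $\mathcal W$ be their
rational span. We view symmetric matrix fields as quadratic forms in the
differentials $\dd z$.

Since $\rho\,\dd x_i=\dd(\rho x_i)-x_i\,\dd\rho$, the form
\[
\rho^3\scal{\dd x}{M\dd x}=\sum_{i,j}\rho M_{ij}\,(\rho\,\dd x_i)(\rho\,\dd x_j)
\]
is a sum of terms $a\,\dd u\,\dd v$. Here
$u,v\in\{\rho,\rho x_1,\ldots,\rho x_n\}$, and $a$ is $\rho$ times a rational
polynomial of degree at most $\deg M+2$. We have
\begin{equation}\label{e:nash}
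2a\,\dd u\,\dd v=\dd(au)\,\dd v+\dd(av)\,\dd u-\dd a\,\dd(uv),
\end{equation}
and $a,u,v,au,av,uv$ all belong to $\mathcal W$. Hence we can compute a
rational symmetric $k\times k$ matrix $B$ with
\begin{equation}\label{e:B}
\rho^3\scal{\dd x}{M\dd x}=\scal{\dd H}{B\,\dd H}.
\end{equation}

Next put $\Theta:=\rho\,(1,z)^{\otimes q}$, $P(z):=q\rho^{q+1}z$ and
$\omega:=\scal{z}{\dd z}$. Using $|(1,z)|^2=\rho$ and $\dd\rho=2\omega$, we find
\begin{align*}
|\dd\Theta|^2&=q\rho^{q+1}|\dd z|^2+(q^2+3q+4)\rho^q\omega^2,\\
\scal{\dd z}{\dd P}&=q\rho^{q+1}|\dd z|^2+(2q^2+2q)\rho^q\omega^2.
\end{align*}
Therefore
\[
\scal{\dd z}{\dd P}=|\dd\Theta|^2+\frac{q^2-q-4}{(q+2)^2}
\big(\dd\rho^{1+q/2}\big)^2.
\]
The components of $\Theta$ are those of $H$, each occurring at least once.
Also, $\rho^{1+q/2}\in\mathcal W$ and $q^2-q-4>0$. So
$\scal{\dd z}{\dd P}=\scal{\dd H}{G_0\,\dd H}$ for a positive definite rational
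matrix $G_0$. Choose an integer $c_0\geq1$ such that $G:=c_0G_0-B$ is positive
definite, and define
\[
S(z,y):=\big(c_0P(z),\;G(y+2H(z))\big).
\]
By \eqref{e:B}, the quadratic form of $E_S$ is
\begin{equation}\label{e:ES}
c_0\scal{\dd z}{\dd P}+\scal{\dd y}{G(\dd y+2\,\dd H)}
=\rho^3\scal{\dd x}{M\dd x}+\scal{\dd y+\dd H}{G(\dd y+\dd H)}.
\end{equation}
Thus $S$ is monotone.

\ref{r1}: This follows from \eqref{e:ES} and $\rho\geq1$.

\ref{r2}: Let $F\in\CC(S)$. By \eqref{e:ES} and Lemma~\ref{l:curve},
$\nabla F$ is constant on each of the sets
\[
\Sigma(x,c):=\menge{(x,w,c-H(x,w))}{w\in\RR^m}\qquad(x\in\RR^n,\ c\in\RR^k).
\]
It is therefore constant on $\conv\Sigma(x,c)=\conv\Sigma(x,0)+(0,0,c)$. Let
$U_x$ be the span of $\Sigma(x,0)-\Sigma(x,0)$, and let
$Y_x:=\menge{\eta\in\RR^k}{(0,0,\eta)\in U_x}$. If $0\neq\eta\in Y_x$, then
$\conv\Sigma(x,0)$ contains a nontrivial segment parallel to $(0,0,\eta)$.
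Letting $c$ run through $\RR\eta$, we see that $\nabla F$ is constant on a
whole line with this direction. By Lemma~\ref{l:line},
$\scal{\eta}{\nabla_yF}$ is constant on the entire space.

The subspaces $Y_x$ together span $\RR^k$. Indeed, let $\lambda$ be orthogonal
to all of them. For each $x$, the functional
$(0,w,\eta)\mapsto\scal{\lambda}{\eta}$ on $U_x$ vanishes when $w=0$, so it is
a linear function of $w$. Hence the polynomial $\scal{\lambda}{H(x,w)}$ has
degree at most one in $w$. It is a multiple of $\rho$, which has degree two in
$w$. So it is zero, and $\lambda=0$.

It follows that $\nabla_yF$ is constant. After subtracting a linear function,
we may assume that $F$ does not depend on $y$. Since $\nabla F$ is constant on
$\Sigma(x,0)$, it does not depend on $w$ either. By Lemma~\ref{l:line},
$\nabla_wF$ is constant. This proves the first assertion. For the second, apply
Lemma~\ref{l:curve} to $\gamma(t)=(x+tv,w,-H(x+tv,w))$. Along this curve the
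form \eqref{e:ES} equals $\rho^3\scal{v}{M(x+tv,w)v}$, which tends to $0$ with
$t$.
\end{proof}

\begin{definition}
A \emph{flatness system} in $\RR^n$ is a finite family
$(Z_a,V_a)_{a\in\mathcal A}$ of nonempty rational polyhedra $Z_a$ and rational
linear subspaces $V_a$. A convex function $f\in C^1(\RR^n)$ is a
\emph{solution} if
\[
\nabla f(x)=\nabla f(x')\quad\text{whenever }a\in\mathcal A,\ x,x'\in Z_a
\text{ and }x-x'\in V_a.
\]
A convex function $f\in C^2(\RR^n)$ is a \emph{robust solution} if
$\nabla^2f$ is bounded and there is a $\delta>0$ such that $\nabla^2f(x)$
vanishes on $V_a$ whenever $\dist(x,Z_a)<\delta$.
\end{definition}

\begin{proposition}\label{p:flat}
From a flatness system in $\RR^n$, with each $Z_a$ given by $J$ inequalities,
one can compute a monotone polynomial map $S\colon\RR^N\to\RR^N$ of degree $27$
with rational coefficients such that the following hold.
\begin{enumerate}
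\item\label{fl0} $N$ depends only on $n$, $|\mathcal A|$ and $J$.
\item\label{fl1} If every solution is affine, then $S$ is irreducible.
\item\label{fl2} If some robust solution is not affine, then $S$ is not
irreducible.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $Z_a=\menge{x}{\beta_{aj}(x)\geq0\text{ for }j\leq J}$ with rational
affine functions $\beta_{aj}$. Let $Q_a$ be the orthogonal projector onto
$V_a^\bot$; it is a rational matrix. For
$w=(\theta,\sigma)\in\RR^{\mathcal A}\times\RR^J$, set
\[
r_a:=\sum_{j\leq J}\big(\beta_{aj}(x)-\sigma_j^2\big)^2,\qquad
M(x,w):=(1-|\theta|^2)^2\Id+\sum_{a\in\mathcal A}\theta_a^2\,(Q_a+r_a\Id).
\]
Then $M\succeq0$ and $\deg M=6$. Let $S$ be given by
Proposition~\ref{p:real} with $q=12$. Then \ref{fl0} holds.

\ref{fl1}: Let $f$ come from a member of $\CC(S)$ as in
Proposition~\ref{p:real}\ref{r2}. For $x\in Z_a$, take for $\theta$ the $a$th
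unit vector and take $\sigma_j=\beta_{aj}(x)^{1/2}$. Then $M(x,w)=Q_a$. Hence
$\nabla f$ has derivative zero at every point of $Z_a$ in every direction of
$V_a$. Since $Z_a$ is convex, $f$ is a solution, and so it is affine. Apply
Lemma~\ref{l:part}\ref{l:part2}.

\ref{fl2}: Let $f$ be a nonaffine robust solution, with
$\nabla^2f\preceq C\Id$. If $\dist(x,Z_a)<\delta$, then
$\nabla^2f(x)\preceq CQ_a$. By Hoffman's error bound \cite{Hoffman}, there is a
$c>0$ such that
\[
r_a\geq\sum_{j\leq J}\min\{\beta_{aj}(x),0\}^2\geq c\,\dist(x,Z_a)^2.
\]
After enlarging $C$, we therefore have $\nabla^2f(x)\preceq C(Q_a+r_a\Id)$ for
all $a$, $x$ and $\sigma$. Since $(1-|\theta|^2)^2+|\theta|^2\geq\frac34$, it
follows that $\frac{3}{4C}\nabla^2f(x)\preceq M(x,w)$ everywhere. By
Proposition~\ref{p:real}\ref{r1}, $S$ has a nonaffine convex part.
\end{proof}

\begin{fact}[infinite Post correspondence problem]\label{f:pcp}
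\emph{(See \cite{Ruohonen} and, for a fixed number of pairs, \cite{BC,HH}.)}
There is an integer $r$ for which the following problem is undecidable. Given
pairs $(u_1,v_1),\ldots,(u_r,v_r)$ of nonempty words over $\{1,2\}$, is there an
infinite sequence $i_1,i_2,\ldots$ such that
$u_{i_1}u_{i_2}\cdots=v_{i_1}v_{i_2}\cdots$?
\end{fact}

We call an instance \emph{solvable} if such a sequence exists. The next proof
starts from Dube's encoding of an instance by affine contractions
\cite{Dube}, followed by a quadratic lifting of the kind used in \cite{BC}. We
then arrange that a level set of $\nabla f$ has to follow these contractions.
If it reaches a certain target, it has to be the whole space.

\begin{proposition}\label{p:pcp}
From an instance with $r$ pairs one can compute a flatness system, with $n$,
$|\mathcal A|$ and $J$ depending only on $r$, such that the following hold.
\begin{enumerate}
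\item\label{pc1} If the instance is solvable, then every solution is affine.
\item\label{pc2} If it is not solvable, then there is a nonaffine robust
solution.
\end{enumerate}
\end{proposition}
\begin{proof}
For a word $u=d_1\cdots d_k$ and $\xi\in[0,1]$, let
$u\cdot\xi:=\sum_{j\leq k}d_j10^{-j}+10^{-k}\xi$. Define contractions of
$[0,1]^2$ by $\tau_i(\xi,\eta):=(u_i\cdot\xi,\,v_i\cdot\eta)$. We list each of
them twice: set $\tau_{i+r}:=\tau_i$ and $I:=\{1,\ldots,2r\}$. For every
infinite sequence in $I$, the maps $\tau_{i_1}\circ\cdots\circ\tau_{i_k}$
converge to a constant. These constants form a compact set $\Gamma$ with
$\tau_i\Gamma\subseteq\Gamma$. Decimal expansions with digits $1$ and $2$ are
unique, so the instance is solvable if and only if $\Gamma$ meets the diagonal.

Let $\nu(\xi,\eta):=(1,\xi,\eta,\xi^2,\xi\eta,\eta^2)$. There are rational
$6\times6$ matrices $T_i$ with nonnegative entries, and a rational linear
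functional $\ell$, such that
\[
T_i\nu=\nu\circ\tau_i\quad\text{and}\quad
\ell(\nu(\xi,\eta))=-(\xi-\eta)^2.
\]
Set
\[
\Pi:=\{1\}\times[0,1]^5,\qquad\Lambda:=\nu(\Gamma)\subseteq\Pi,\qquad
Y:=\menge{y\in\Pi}{\ell(y)=0}.
\]
Then $Y$ is a nonempty polytope, $T_i\Lambda\subseteq\Lambda$, and the instance
is solvable if and only if $\Lambda\cap Y\neq\varnothing$. Let
$\bar y\in\Lambda$ be the image under $\nu$ of the fixed point of $\tau_1$; it
is rational. For a word $\omega=i_1\cdots i_k$ over $I$, write
$T_\omega=T_{i_1}\cdots T_{i_k}$ and $|\omega|=k$. The set $\Pi$ is the order
interval between $\nu(0,0)$ and $\nu(1,1)$, and $T_\omega$ preserves the
coordinatewise order. Hence $T_\omega\Pi\subseteq\Pi$, and
\begin{equation}\label{e:shrink}
\|T_\omega y-T_\omega\bar y\|_\infty\leq2\cdot10^{-|\omega|}
\qquad(y\in\Pi).
\end{equation}

Let $I':=I\cup\{+,-\}$. We work in $\RR^n=(\RR^6)^I\times\RR^{I'}\times\RR$,
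whose points are written $x=((y_j)_{j\in I},(t_a)_{a\in I'},s)$. Let
$b_j\colon\RR^6\to\RR^n$ be the inclusion of the $j$th block, and let $e_a$ be
the unit vector of the coordinate $t_a$. For $i\in I$, put
\[
L_ix:=y_i+2T_i\sum_{j\neq i}y_j.
\]
Put also
\[
B_\pm:=\conv\bigcup_{j\in I}\tfrac12(b_jY+e_\pm)\quad\text{and}\quad
C_\pm:=\menge{x}{\|x\|_\infty\leq\pm s}.
\]
The flatness system is indexed by $\mathcal A=\{0\}\cup I'$:
\begin{align*}
Z_0&:=\conv\big(\{b_1\bar y\}\cup\{e_a\mid a\in I'\}\big),&V_0&:=\RR^n,\\
Z_i&:=\conv\Big(b_i\Pi\cup\bigcup_{j\neq i}\tfrac12(b_j\Pi+e_i)\Big),&
V_i&:=\menge{x}{L_ix=0,\ t_a=0\text{ for }a\neq i},\\
Z_\pm&:=B_\pm+C_\pm,&V_\pm&:=\RR^n.
\end{align*}
Each of these polyhedra is generated by rational points and rays whose number
is bounded in terms of $r$. Descriptions by inequalities can therefore be
computed, and after repeating inequalities their number $J$ depends only on
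$r$.

\ref{pc1}: Let $f$ be a solution. Then $\nabla f$ has a constant value on
$Z_0$. Let $K\supseteq Z_0$ be the closed convex set of all points at which
$\nabla f$ has this value. We claim that
\begin{equation}\label{e:step}
y\in\Pi,\quad b_jy\in K,\quad i\neq j\qquad\Longrightarrow\qquad
b_iT_iy\in K.
\end{equation}
Indeed, $x=\frac12(b_jy+e_i)$ lies in $K$ by convexity. Both $x$ and
$x'=b_iT_iy$ lie in $Z_i$, and $L_ix=T_iy=L_ix'$. So $x-x'\in V_i$, and
$x'\in K$.

Now let the sequence $i_1,i_2,\ldots$ solve the instance. Add $r$ to every term
in an even position. Consecutive terms are then distinct, and $i_k\neq1$ for
even $k$. For even $k$, start from $b_1\bar y\in K$ and apply \eqref{e:step}
with $i=i_k,\ldots,i_1$ in turn. This gives
$b_{i_1}T_{i_1\cdots i_k}\bar y\in K$. As $k\to\infty$, we obtain
$b_{i_1}y\in K$ for some $y\in Y$. Hence
$\frac12(b_{i_1}y+e_\pm)\in K\cap Z_\pm$, and so $Z_\pm\subseteq K$. The
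recession cone of $K$ therefore contains $C_++C_-=\RR^n$. Thus $K=\RR^n$, and
$f$ is affine.

\ref{pc2}: By compactness, $\ell\leq-2\eps$ on $\Lambda$ for some $\eps>0$. By
\eqref{e:shrink}, there is a $k_0\geq1$ such that $\ell\leq-\eps$ on
$T_\omega\Pi$ whenever $|\omega|=k_0$. Let $\pi$ be the first coordinate on
$\RR^6$, and set $\lambda:=8(\pi+\ell/\eps)$. Then $\lambda=8$ on $Y$, whereas
$\lambda\leq0$ on $\Lambda$ and on the sets $T_\omega\Pi$ with $|\omega|=k_0$.
Define a sublinear function on $\RR^6$ by
\[
\psi(y):=\max\Big(\{0\}\cup
\menge{3^{|\omega|}\lambda(T_\omega y)}{0\leq|\omega|<k_0}\Big).
\]
It satisfies
\begin{equation}\label{e:psi}
\psi\geq\max\{0,\lambda\},\qquad\psi=0\text{ on }\Lambda,\qquad
\psi(T_iy)\leq\tfrac13\psi(y)\quad(y\in\Pi,\ i\in I).
\end{equation}
For constants $R,R'>0$, define Lipschitz convex functions on $\RR^n$ by
\begin{align*}
\phi_i(x)&:=\psi(L_ix)-R\sum_{a\neq i}t_a\qquad(i\in I),\\
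\phi_\pm(x)&:=\tfrac12\lambda\Big(\sum_{j\in I}y_j\Big)
-R\sum_{a\neq\pm}t_a\pm R's.
\end{align*}
Here and below, $a$ ranges over $I'$, and $\pm$ stands for one fixed sign. We
claim that $R$ and $R'$ can be chosen so that
\begin{align}
\phi_a&\leq0&&\text{on }Z_0,\text{ for all }a;\label{e:d0}\\
\phi_a&\leq\max\{1,\phi_i\}-\tfrac14&&\text{on }Z_i,\text{ for }i\in I
\text{ and }a\neq i;\label{e:d1}\\
\max\{1,\phi_a\}&\leq\phi_\pm-1&&\text{on }Z_\pm,\text{ for }a\neq\pm.
\label{e:d2}
\end{align}

By \eqref{e:psi}, the inequality \eqref{e:d0} holds at the points that generate
$Z_0$. It holds on $Z_0$ by convexity.

On $Z_i$ we have $s=0$, $t_i\geq0$, and $t_a=0$ for $a\neq i$. For $a\neq i$,
it follows that $\max\{1,\phi_i\}-\phi_a=\Delta_{ia}+Rt_i$ on $Z_i$, where
$\Delta_{ia}$ is continuous and independent of $R$ and $R'$. The points of
$Z_i$ with $t_i=0$ are the points $b_iy$ with $y\in\Pi$. At such a point,
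$\phi_i=\psi(y)$, while $\phi_a$ equals $2\psi(T_ay)$ or $\frac12\lambda(y)$.
By \eqref{e:psi}, $\phi_a\leq\frac23\psi(y)$, and so $\Delta_{ia}\geq\frac13$
there. Since $Z_i$ is compact, \eqref{e:d1} holds for all large $R$.

On $B_\pm$ we have $s=0$ and $\sum_jy_j\in\frac12Y$, and the only nonzero $t_a$
is $t_\pm=\frac12$. So $\phi_\pm=2$ on $B_\pm$, while $\phi_a\leq1$ there for
$a\neq\pm$ if $R$ is large. Fix $R$ accordingly. Let $L$ be a common Lipschitz
constant, for $\|\cdot\|_\infty$, of the functions $\phi_a$ with the terms
$\pm R's$ omitted, and take $R'=2L$. Adding $v\in C_\pm$ to a point increases
$\phi_\pm$ by at least $L\|v\|_\infty$, and it increases every other $\phi_a$
by at most $L\|v\|_\infty$. This proves \eqref{e:d2}.

Let $\phi:=\max\{1,\max_a\phi_a\}$. By \eqref{e:d0}--\eqref{e:d2} and Lipschitz
continuity, there is a $\delta>0$ such that, within distance $2\delta$ of
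$Z_0$, $Z_i$ and $Z_\pm$, the function $\phi$ coincides with
\[
1,\qquad\max\{1,\phi_i\},\qquad\phi_\pm,
\]
respectively. The first and third of these are affine. The second is invariant
under translation by $V_i$. Let $f$ be the convolution of $\phi$ with an even
nonnegative mollifier of radius $\delta$. Then $f$ is smooth and convex, and
$\nabla^2f$ is bounded because $\phi$ is Lipschitz. So $f$ is a robust
solution. It equals $1$ near $Z_0$ and $2$ on $B_+$, so it is not affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:undec}]
Take $r$ from Fact~\ref{f:pcp}. Given an instance, apply
Proposition~\ref{p:pcp} and then Proposition~\ref{p:flat}. This computes a
monotone polynomial map of degree $27$ with rational coefficients on $\RR^N$,
where $N$ depends only on $r$. The map is irreducible if and only if the
instance is solvable.
\end{proof}

\begin{remark}
By K\"onig's lemma, the unsolvable instances are recursively enumerable, so the
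solvable ones are not. Hence the irreducible maps in Theorem~\ref{t:undec} are
not recursively enumerable either. Any sufficient condition for irreducibility
that is verified by a finite, mechanically checkable certificate must therefore
miss some irreducible polynomial map.
\end{remark}

\section{Conclusion}\label{s:concl}

The symmetric and skew parts of a matrix always exist, are unique, and are
easily computed. None of these properties carries over to the Asplund
decomposition. In infinite dimensions it may fail to exist. In $\RR^n$ it can
be obtained as a limit of convex quadratic programs, but it need not be unique,
its subdifferential part is generically trivial when $n\geq2$, and in high
dimensions the triviality of that part is undecidable.

The operator in Theorem~\ref{t:nonexist} is nonlinear, and we have not treated
the special case of linear relations raised in \cite{BWY}. We also made no
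attempt to keep $N$ small in Theorem~\ref{t:undec}. It would be interesting to
know whether irreducibility is decidable for polynomial maps of the plane.

\end{document}
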